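\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ks}{\operatorname{ks}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}

\title{Simple homotopy equivalent 4-manifolds can need arbitrarily many stabilisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that simple homotopy equivalence puts no bound on the number of copies of $S^2\times S^2$ needed to make two stably diffeomorphic closed oriented smooth 4-manifolds homeomorphic. More precisely, for every $k$ we construct a simple homotopy equivalent pair which is not homeomorphic after $k$ stabilisations and is diffeomorphic after $k+4$. Moreover, a single copy of $\CP^2$ makes the two manifolds diffeomorphic.
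\end{abstract}

\maketitle

\section{Introduction}
Given a closed oriented 4-manifold $M$, its $k$-th stabilisation is the manifold
$$
M[k] = M \,\#\, k(S^2\times S^2).
$$
Two smooth manifolds $M$ and $N$ are stably diffeomorphic if $M[k]\cong N[k]$ for some $k$, and the least such $k$ is their stabilisation distance. Wall \cite{Wall} proved that $h$-cobordant simply connected manifolds are stably diffeomorphic, and Gompf \cite{Gompf} proved the same for homeomorphic oriented manifolds with any fundamental group. Wall's stabilisation problem asks whether the distance is at most one in these cases. More generally, one can ask which of the relations
$$
\text{homeomorphic} \ \Longrightarrow\ \text{simple homotopy equivalent} \ \Longrightarrow\ \text{homotopy equivalent}
$$
force a bound on the distance of a stably diffeomorphic pair.

Stably diffeomorphic manifolds need not be homotopy equivalent \cite{KreckSchafer}. They become homeomorphic after one stabilisation if the fundamental group is finite \cite{HK1}, and after a number depending only on the group if it is polycyclic-by-finite \cite{CrowleySixt}. Nicholson \cite{Nicholson} recently showed that the distance is unbounded for general groups. His obstruction is a homotopy invariant, and his manifolds fail to be homotopy equivalent up to the very stabilisation that makes them diffeomorphic. This leaves open whether there is a bound once the homotopy types agree. We show that there is none, even if the simple homotopy types agree.

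\begin{Thm}\label{thm:main}
For every $k\geq 0$ there are closed connected oriented smooth 4-manifolds $M$ and $N$ such that
\begin{enumerate}
\item[i)] there is an orientation-preserving simple homotopy equivalence $M\to N$,
\item[ii)] $M\#\CP^2$ and $N\#\CP^2$ are diffeomorphic,
\item[iii)] $M[k]$ and $N[k]$ are not homeomorphic,
\item[iv)] $M[k+4]$ and $N[k+4]$ are diffeomorphic.
\end{enumerate}
\end{Thm}

Stabilising both manifolds lowers a positive distance by exactly one. Hence every positive integer is the distance of a simple homotopy equivalent oriented pair. Our manifolds are not homeomorphic, and we do not settle Wall's problem for homeomorphic manifolds.

The proof plays two obstructions against each other. The fundamental group is a free product $G*G$, and an equivalence can match the free factors in two ways. The first matching is realised by a simple homotopy equivalence, which moves an $E_8$-summand from one factor to the other. Rokhlin's theorem prevents a homeomorphism from doing so after any number of stabilisations. This mechanism underlies Teichner's homotopy equivalent manifolds that are not stably homeomorphic \cite{Teichner}, see also \cite{KLT, Davis}. The second matching is realised by a diffeomorphism after enough stabilisations, but before that it is obstructed by a stably trivial vector bundle. The presentations and the bundle-valued invariant used for this are those of \cite{Nicholson}, and we reprove what we need about them. What we add is a way of tying the two obstructions to the same free factor, so that a homeomorphism cannot avoid both while a homotopy equivalence can.

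We proceed as follows. We first turn a vector bundle into two presentations of one group. We then glue the associated 4-manifolds along circles to an Enriques surface and to a rational homology sphere, and write down the equivalences that exist between the results. After that we compute the two obstructions and deduce the theorem, together with a version for arbitrarily large families. Two standard constructions are recalled in the appendix.

\tableofcontents

\section{Sums with Enriques surfaces}
We write $\chi$, $\sigma$ and $\ks$ for the Euler characteristic, the signature and the Kirby--Siebenmann invariant, and $\varepsilon^l$ for the trivial complex vector bundle of rank $l$. Throughout, $d\geq 1$ is an integer, $T$ is a compact connected manifold, and $P$ is a complex vector bundle of rank $r$ on $T$ such that
\begin{equation}\label{eqn:depth}
P\oplus\varepsilon^{d} \text{ is trivial}, \qquad P\oplus\varepsilon^{d-1} \text{ is not trivial}.
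\end{equation}
Such bundles exist for all $d$ by Lemma \ref{lem:bundle}. We set $n=r+d$.

\subsection{Two presentations}
This subsection follows \cite{Nicholson}. A trivialisation of $P\oplus\varepsilon^d$ gives a $d\times n$ matrix $p$ and an $n\times d$ matrix $q$ of continuous functions on $T$ such that $pq=1$ and the idempotent $1-qp$ has image $P$.

Every continuous function $T\to\C$ is a finite sum of continuous functions $T\to S^1$. Indeed, a real function $f$ with $|f|\leq 2$ is the sum of $\frac f2\pm\sqrt{-1}\sqrt{1-f^2/4}$, and the general case follows by cutting real and imaginary parts into small pieces. Choose such a decomposition of every entry of $p$ and $q$. Let $\bar p$ and $\bar q$ be the integer matrices that count the summands. If we add $l$ copies of $1+(-1)$ to the decompositions of $p_{ii}$ and $q_{ii}$ for all $i\leq d$, then $\det(\bar p\bar q)$ becomes a polynomial in $l$ with leading term $(2l)^{2d}$. We can therefore assume that
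$$
\det(\bar p\bar q)\neq 0.
$$

Introduce a letter $u$ for each function $T\to S^1$ that occurs, and denote that function by $\beta(u)$. For an entry $f=\beta(u_1)+\dots+\beta(u_s)$ and a word $y$ we abbreviate
$$
y^f=(u_1yu_1^{-1})\cdots(u_syu_s^{-1}).
$$
Take further letters $\tau, a_1,\dots,a_d, c_1,\dots,c_n$ and define
$$
V_j(a)=\prod_{i=1}^d a_i^{q_{ji}},\qquad W_i(c)=\prod_{j=1}^n c_j^{p_{ij}}.
$$
Let $\Gamma$ be the group with presentation
$$
\mathcal P=\langle\, u,\tau,a,c \mid c_j=V_j(a),\ a_i=\tau^{-1}W_i(c)\tau\,\rangle .
$$
Setting $\beta(\tau)=\beta(a_i)=\beta(c_j)=1$ we obtain a continuous family of characters $\beta_t\colon\Gamma\to S^1$, for $t\in T$. Eliminating either the $c_j$ or the $a_i$ gives the presentations
\begin{align*}
\mathcal P_1&=\langle\, u,\tau,a \mid \tau a_i\tau^{-1}=W_i(V(a)),\ i=1,\dots,d\,\rangle,\\
\mathcal P_2&=\langle\, u,\tau,c \mid c_j=V_j(\tau^{-1}W(c)\tau),\ j=1,\dots,n\,\rangle .
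\end{align*}

If $y$ is one of the letters $a_i$ or $c_j$, then the Fox derivative of $y^f$ with respect to $y$ evaluates under $\beta$ to $f$, and all other derivatives evaluate to zero. By the chain rule, the Fox matrices of the two presentations evaluate to
\begin{equation}\label{eqn:fox}
1-pq=0 \quad\text{for }\mathcal P_1,\qquad\qquad 1-qp\quad\text{for }\mathcal P_2
\end{equation}
in the columns of the $a_i$ and the $c_j$ respectively, and to zero in the remaining columns.

The exponent sums of the words $W_i(V(a))$ in the letters $a$ form the nonsingular matrix $\bar p\bar q$. These $d$ words thus generate a free group of rank $d$, and hence are a basis of it. It follows that the complex of $\mathcal P_1$ is a graph of graphs with $\pi_1$-injective edge maps, and in particular is aspherical. Since it has $d$ two-cells, we conclude from \eqref{eqn:fox} that for any character $\rho\colon\Gamma\to S^1$
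\begin{equation}\label{eqn:h2}
\dim H_2(\Gamma;\C_\rho)\leq d,\quad\text{with equality for }\rho=\beta_t .
\end{equation}

Now add two generators $g$ and $z$ to each of $\mathcal P,\mathcal P_1,\mathcal P_2$, together with a relator $[z,y]$ for every generator $y\neq z$. Call the resulting presentation complexes $K,K_1,K_2$. They have fundamental group $(\Gamma*\langle g\rangle)\times\langle z\rangle$ and contain the torus $K_0=\langle g,z\mid[z,g]\rangle$. Counting cells gives
$$
\chi(K_0)=0,\qquad \chi(K_1)=d,\qquad \chi(K_2)=d+r.
$$

Let $X$ be a smooth 5-dimensional spin handlebody with one handle for each cell of $K$. Attaching circles of 2-handles lie in a 4-manifold, where homotopy implies isotopy, so operations on relators are realised by handle slides and cancellations \cite{AndrewsCurtis}. If we eliminate the $c_j$, the relator $[z,c_j]$ becomes $[z,V_j(a)]$. This is a product of conjugates of the remaining commutators and their inverses, so it can be slid to the empty word. As $X$ is spin, its handle then splits off as a copy of $S^2\times D^3$. The same applies to the relators $[z,a_i]$ if we eliminate the $a_i$ instead. We obtain spin handlebodies $X_1$ and $X_2$, with one handle for each cell of $K_1$ and $K_2$, and diffeomorphisms
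\begin{equation}\label{eqn:doubles}
(\partial X_1)[n]\cong\partial X\cong(\partial X_2)[d].
\end{equation}

By a \emph{tube} we mean an embedding of $S^1\times D^3$ with collared boundary. Let $X_0$ be the sub-handlebody corresponding to $K_0$. Choose a thin smooth tube in $\partial X_0$ which represents $g$ and misses the other handles. The operations above do not move $X_0$, and by general position they miss the tube. Hence the same tube lies in $\partial X_0$, $\partial X_1$ and $\partial X_2$, and \eqref{eqn:doubles} respects it.

\subsection{Manifolds with fundamental group $\Z_2$}
We will use the two smooth oriented manifolds
$$
E=(S^2\times S^2)/(x,y)\sim(-x,-y),\qquad F=\text{an Enriques surface}.
$$
Both have fundamental group $\Z_2$, and for both $w_2$ is non-zero and is the square of the generator of $H^1(-;\Z_2)$. Their universal covers $S^2\times S^2$ and $K3$ are spin. The manifold $E$ is a rational homology sphere, while $F$ has intersection form $(-E_8)\oplus H$, with $H$ the hyperbolic plane. Thus
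$$
\chi(E)=2,\quad\sigma(E)=0,\qquad\qquad \chi(F)=12,\quad\sigma(F)=-8.
$$
Fix a smooth tube in $E$ that generates the fundamental group.

Recall the classification of Hambleton and Kreck \cite[Theorem C]{HK2}. A closed oriented topological 4-manifold with a given finite cyclic fundamental group is determined up to oriented homeomorphism by its intersection form on $H_2/\text{torsion}$, its Kirby--Siebenmann invariant and its $w_2$-type. The last of these records whether the manifold and its universal cover are spin. We apply this twice.

First, by Lemma \ref{lem:star} there is a topological manifold $E'$ with $\ks(E')=1$, containing a tube, and a degree one map $E'\to E$ which is the identity on the tubes and a homotopy equivalence between their exteriors. Let $\Omega$ be Freedman's simply connected manifold with form $(-E_8)\oplus H$. It has $\ks(\Omega)=1$, and so the classification gives a homeomorphism
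\begin{equation}\label{eqn:enriques}
E'\#\Omega\approx F .
\end{equation}
By the smoothing theorem for 0- and 1-handles \cite[Section 8.1]{FreedmanQuinn}, we can isotope it to be smooth on the tube of $E'$. We take the image as our tube in $F$.

Second, $F\#\CP^2$ is homeomorphic to $E\#2\CP^2\#9\overline{\CP}{}^2$. By \cite{Gompf} there are thus an integer $c\geq0$, a simply connected smooth manifold $Y$ and a diffeomorphism
\begin{equation}\label{eqn:dissolve}
F[c]\#\CP^2\cong E\# Y.
\end{equation}
It preserves orientations since the signature is non-zero. We can assume that it matches the tubes. Indeed, their cores are homotopic and hence isotopic, and the two framings of a circle are exchanged by sweeping it around a sphere of odd self-intersection \cite[Section 5.2]{GompfStipsicz}. Note that $c$ does not depend on $d$ or $P$.

\subsection{Circle sums}
Let $A$ be one of $E$, $F$, $E'$ and let $i\in\{0,1,2\}$. We orient the tubes in $A$ and in $\partial X_i$ oppositely and define
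$$
A_i=(A\setminus S^1\times\mathring D^3)\cup_{S^1\times S^2}(\partial X_i\setminus S^1\times\mathring D^3).
$$
The manifolds $E_i$ and $F_i$ are smooth. Since $\partial X_i$ has signature zero and Euler characteristic $2\chi(K_i)$, we have
\begin{equation}\label{eqn:numbers}
\sigma(A_i)=\sigma(A),\qquad\chi(A_i)=\chi(A)+2\chi(K_i).
\end{equation}
On fundamental groups the gluing imposes the relation $g^2=1$. Hence $\pi_1A_0=\Z_2\times\Z$ and
$$
\pi_1A_1=\pi_1A_2=G:=(\Gamma*\Z_2)\times\Z .
$$

We now compare $F_1\#E_2$ with $E_1\#F_2$ in three ways. By \eqref{eqn:doubles} we have $E_1[n]\cong E_2[d]$ and $F_1[n]\cong F_2[d]$, and so
$$
(F_1\#E_2)[d]\cong(F_1\#E_1)[n]\cong(E_1\#F_2)[d].
$$
By \eqref{eqn:dissolve} we have $F_i[c]\#\CP^2\cong E_i\#Y$, and so
$$
(F_1\#E_2)[c]\#\CP^2\cong E_1\#E_2\#Y\cong(E_1\#F_2)[c]\#\CP^2.
$$
Finally, \eqref{eqn:enriques} gives homeomorphisms $F_i\approx E'_i\#\Omega$, and hence degree one maps
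$$
F_1\#E_2\approx E_1'\#E_2\#\Omega\longrightarrow E_1\#E_2\#\Omega\longleftarrow E_1\#E_2'\#\Omega\approx E_1\#F_2 .
$$
Each arrow is the homotopy equivalence between the exteriors of the tubes in $E'$ and $E$, extended by the identity. By the sum formula it is a homotopy equivalence whose Whitehead torsion comes from $\operatorname{Wh}(\Z_2)=0$. Homeomorphisms are simple as well \cite{Chapman}. This proves

\begin{Prop}\label{prop:equivalences}
There is an orientation-preserving simple homotopy equivalence between $F_1\#E_2$ and $E_1\#F_2$. The two manifolds become diffeomorphic, preserving orientations, after $d$ stabilisations. They also do so after $c$ stabilisations and a connected sum with $\CP^2$.
\end{Prop}

\begin{Rem}
The homotopy equivalence matches the summands according to the indices $1$ and $2$, whereas the stable diffeomorphism matches them according to the letters $E$ and $F$. The next two subsections provide one obstruction for each matching.
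\end{Rem}

\subsection{Signatures of free factors}
Call an oriented smooth 4-manifold $Z$ \emph{twisted spin} if $TZ\oplus\ell\oplus\ell$ is spin for some real line bundle $\ell$. This property is preserved by connected sums, and it holds for $E$, $F$ and $S^2\times S^2$.

It also holds for $A_i$, where $A=E,F$. To see this, let $\ell$ have holonomy $-1$ on $g$ and $1$ on all other generators. Then $TA_i\oplus\ell\oplus\ell$ is spin on the part coming from $A$. The part coming from $\partial X_i$ is spin, and there $w_1(\ell)$ lifts to an integral class, so that $w_2(\ell\oplus\ell)=w_1(\ell)^2$ vanishes. Finally, $w_1(\ell)$ restricts to the generator of $H^1(S^1\times S^2;\Z_2)$. After changing one of the two spin structures by this class if necessary, they therefore agree on $S^1\times S^2$.

The next lemma is a form of the invariant behind \cite{Teichner} and \cite{KLT}. We give a direct proof.

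\begin{Lem}\label{lem:rokhlin}
Let $Z_1,Z_2,Z_1',Z_2'$ be closed connected oriented smooth 4-manifolds such that $Z_1\#Z_2$ is twisted spin. Let $h\colon Z_1\#Z_2\to Z_1'\#Z_2'$ be an orientation-preserving homeomorphism which takes $\pi_1Z_1$ onto a conjugate of $\pi_1Z_1'$. Then $\sigma(Z_1)\equiv\sigma(Z_1')$ modulo $16$.
\end{Lem}
\begin{proof}
Let $\hat Z$ be the cover of $Z_1\#Z_2$ with fundamental group $\pi_1Z_1$. It contains a copy $B$ of $Z_1\setminus\mathring D^4$. Using $h$, it also contains a topologically embedded copy $B'$ of $Z_1'\setminus\mathring D^4$. Each of $B$ and $B'$ is bounded by a single bicollared 3-sphere and carries the whole fundamental group. By van Kampen's theorem, the open sets $U=\hat Z\setminus B$ and $U'=\hat Z\setminus B'$ are simply connected.

Fix a spin structure on $T\hat Z\oplus\ell\oplus\ell$. The bundle $\ell$ is trivial on $U$ and on $U'$, so both sets inherit spin structures. On each component of $U\cap U'$ the two trivialisations of $\ell\oplus\ell$ differ by the constant $\pm1\in SO(2)$. Hence the two spin structures agree on $U\cap U'$.

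Choose a compact connected smooth codimension zero submanifold $C\subset\hat Z$ containing $B\cup B'$ in its interior. Its boundary lies in $U\cap U'$ and so has a spin structure. Cap off each boundary component with a compact connected smooth spin manifold, and call the resulting closed smooth manifold $\bar C$. Both $\bar C\setminus B$ and $\bar C\setminus B'$ are spin. Thus
$$
Z_1\#R\approx\bar C\approx Z_1'\#R'
$$
for closed topological spin manifolds $R$ and $R'$. Since $\bar C$, $Z_1$ and $Z_1'$ are smooth and $\ks$ is additive, $\ks(R)=\ks(R')=0$. For closed topological spin 4-manifolds, Rokhlin's theorem reads $\sigma/8\equiv\ks$ modulo $2$ \cite[Section 10.2]{FreedmanQuinn}. Hence $\sigma(R)$ and $\sigma(R')$ are divisible by $16$.
\end{proof}

The group $G$ has non-trivial centre, so it is freely indecomposable, and it is not infinite cyclic. By the Kurosh subgroup theorem, an isomorphism between two finite free products of copies of $G$ takes each factor onto a conjugate of a factor, and this defines a bijection between the two sets of factors. Combining Lemma \ref{lem:rokhlin} with \eqref{eqn:numbers} we arrive at

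\begin{Prop}\label{prop:matching}
Let $Z$ and $Z'$ be connected sums of copies of $E_1,E_2,F_1,F_2$ and $S^2\times S^2$. An orientation-preserving homeomorphism $Z\to Z'$ induces a bijection between the summands with fundamental group $G$, which takes summands of type $F$ to summands of type $F$, and summands of type $E$ to summands of type $E$.
\end{Prop}

\subsection{Bundles of spherical classes}
\subsubsection{Definition}
Let $Z$ be a closed connected oriented 4-manifold and $\rho\colon\pi_1Z\to S^1$ a character. The intersection form on $H_2(Z;\C_\rho)$ is hermitian and nondegenerate. Let $S\subset H_2(Z;\C_\rho)$ be the span of the image of $\pi_2Z$, and set
$$
Q(Z,\rho)=S/(S\cap S^\perp).
$$
This is a nondegenerate hermitian space spanned by spheres. Their inner products are obtained by applying $\rho$ to their equivariant intersection numbers in $\Z[\pi_1Z]$. The universal cover of a connected sum is a tree of covers of the punctured summands, glued along 3-spheres. Its $\pi_2$ is therefore generated by spheres in the summands, and $Q$ takes connected sums to orthogonal sums.

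Now let $\alpha=(\alpha_t)_{t\in T}$ be a continuous family of characters for which $\dim Q(Z,\alpha_t)$ is constant. Spheres that form a basis at one point have an invertible Gram matrix nearby, and so form a basis nearby. The coefficients of any other sphere in this basis are determined by inner products and are thus continuous. In this way we obtain a hermitian vector bundle $Q(Z,\alpha)$ on $T$, which is natural under orientation-preserving homeomorphisms. It is the fibrewise version of the invariant of \cite{Nicholson}. We write $Q^+(Z,\alpha)$ for a maximal positive definite subbundle, which is unique up to isomorphism.

We call a hermitian bundle \emph{constant} if it has a frame with constant Gram matrix. In that case its positive part is trivial. For instance, $Q(Z,\alpha)$ is constant if $\alpha_t$ does not depend on $t$.

\subsubsection{Dimensions}
Let $Z=A_i$ with $A=E,F$ and $i=0,1,2$. Write $\pi=\pi_1Z$ and $h_j=\dim H_j(\pi;\C_\rho)$. By Hopf's exact sequence, $S$ is the kernel of the surjection $H_2(Z;\C_\rho)\to H_2(\pi;\C_\rho)$. Hence $S^\perp$ has dimension $h_2$ and consists of the Poincar\'e duals of classes pulled back from $B\pi$. Since $\Gamma$ has a 2-dimensional classifying space, $H_4(\pi;\C)=0$, and so any two such classes pair to zero. It follows that $S^\perp\subset S$. Using Poincar\'e duality once more we find
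$$
\dim Q(Z,\rho)=\dim H_2(Z;\C_\rho)-2h_2=\chi(Z)-2(h_0-h_1+h_2).
$$
Moreover, $Q(Z,\rho)=S/S^\perp$ has the same signature as $H_2(Z;\C_\rho)$. By the signature theorem for flat unitary coefficients, this is $\sigma(Z)=\sigma(A)$.

For $i=0$ the sum $h_0-h_1+h_2$ vanishes. Thus $Q(A_0,\rho)$ has dimension $\chi(A)$, and its positive part has dimension
$$
b(A)=\tfrac12\big(\chi(A)+\sigma(A)\big),\qquad\text{that is}\qquad b(E)=1,\quad b(F)=2.
$$
For $i=1,2$ the K\"unneth formula for $G=(\Gamma*\Z_2)\times\Z$ gives
$$
h_0-h_1+h_2=\begin{cases}\dim H_2(\Gamma;\C_\rho)&\text{if }\rho(z)=1,\\ 0&\text{if }\rho(z)\neq1.\end{cases}
$$
Together with \eqref{eqn:h2} and \eqref{eqn:numbers} we obtain
\begin{equation}\label{eqn:dim}
\dim Q(A_1,\rho)\geq\chi(A),\qquad\dim Q(A_2,\rho)\geq\chi(A)+2r.
\end{equation}
Since $d\geq1$, equality in either case forces $\rho(z)=1$. Let us extend $\beta$ to $G$ by $\beta(g)=\beta(z)=1$. Then equality holds in both cases for $\rho=\beta_t$.

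\subsubsection{The bundles of $A_1$ and $A_2$}
Let $i=1,2$ and let $\alpha$ be a family of characters of $G$ for which equality holds in \eqref{eqn:dim} at every $t$. Then $\alpha_t(z)=1$, and $\alpha_t(g)=\pm1$ does not depend on $t$ because $T$ is connected. So $\alpha$ restricts to a single character $\rho_0$ of $\pi_1A_0=\Z_2\times\Z$. Choose immersed spheres in $A_0$ that form a basis of $Q(A_0,\rho_0)$.

The handlebody $X_i$ is obtained from $X_0$ by attaching 1- and 2-handles, so $A_i$ is obtained from $A_0$ by surgeries on 0- and 1-spheres. By general position our spheres miss these surgeries. They thus lie in $A_i$, and their Gram matrix under $\alpha_t$ is the one they had under $\rho_0$. Hence they span a constant nondegenerate subbundle
$$
Q_0\subset Q(A_i,\alpha)
$$
of rank $\chi(A)$, with positive part $\varepsilon^{b(A)}$. For $i=1$ this is all of $Q(A_1,\alpha)$.

For $i=2$ the orthogonal complement $Q_0^\perp$ has rank $2r$, and we determine it for $\alpha=\beta$. Let $e_1,\dots,e_n$ be the belt spheres of the 2-handles of $X_2$ that belong to the relators $[z,c_1],\dots,[z,c_n]$. They lie in $A_2$, have trivial normal bundles, and are disjoint from each other and from the spheres spanning $Q_0$. At each $t$ they therefore span an isotropic subspace $L_t$ of $Q_0^\perp$. In particular $\dim L_t\leq r$.

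The complex $K_2$ contains the 2-skeleton of the product of the complex of $\mathcal P_2$ with the circle $z$. Let $s_l\in\pi_2K_2$ be the boundary of the product of the $l$-th relator with this circle. Its coefficient on the cell $[z,c_j]$ is, up to an overall sign, the Fox derivative of that relator with respect to $c_j$. Seen from its boundary, $X_2$ only has handles of index at least three, so $s_l$ comes from a sphere in $\partial X_2$. We push this sphere off the tube and regard it as a sphere in $A_2$. Intersecting with a belt sphere reads off the coefficient of the corresponding cell. By \eqref{eqn:fox}, the inner products of the $s_l$ with the $e_j$ are thus given by the matrix $\pm(1-qp)$, which has rank $r$.

It follows that $\dim L_t=r$, and that a linear combination of the $e_j$ vanishes in $L_t$ exactly when it pairs to zero with all $s_l$. So the $L_t$ form a subbundle $L$, which is isomorphic to $\varepsilon^n/\ker(1-qp)\cong P$ or to its complex conjugate, depending on conventions. Conjugation does not affect \eqref{eqn:depth}, and we suppress it. Finally, an isotropic subbundle of half the rank projects isomorphically onto the positive part, so the positive part of $Q_0^\perp$ is $P$.

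Let us collect what we have computed.

\begin{Prop}\label{prop:bundles}
Let $A$ be $E$ or $F$.
\begin{enumerate}
\item[i)] The inequalities \eqref{eqn:dim} hold for every character of $G$, and they are equalities for the characters $\beta_t$.
\item[ii)] If $\alpha$ is any continuous family with $\dim Q(A_1,\alpha_t)=\chi(A)$ for all $t\in T$, then $Q(A_1,\alpha)$ is constant.
\item[iii)] $Q^+(A_2,\beta)\cong P\oplus\varepsilon^{b(A)}$.
\end{enumerate}
\end{Prop}

\subsection{Counting stabilisations}
Suppose that for some $l\geq0$ there is a homeomorphism
$$
h\colon (F_1\#E_2)[l]\longrightarrow(E_1\#F_2)[l].
$$
Both sides have signature $-8$, so $h$ preserves orientations. By Proposition \ref{prop:matching} it takes $\pi_1F_1$ to a conjugate of $\pi_1F_2$, and $\pi_1E_2$ to a conjugate of $\pi_1E_1$.

Fix a point $t_0\in T$. On the target, consider the family $\alpha$ for which $\alpha_t$ equals $\beta_t$ on $\pi_1F_2$ and $\beta_{t_0}$ on $\pi_1E_1$. By Proposition \ref{prop:bundles} its bundle has rank $2+(12+2r)+2l$, and
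$$
Q^+\big((E_1\#F_2)[l],\alpha\big)\cong\varepsilon^1\oplus(P\oplus\varepsilon^2)\oplus\varepsilon^l=P\oplus\varepsilon^{l+3}.
$$
Let $\alpha'=\alpha\circ h_*$. Comparing ranks on the two sides of $h$ gives
$$
\dim Q(F_1,\alpha'_t)+\dim Q(E_2,\alpha'_t)=14+2r
$$
for all $t$. By \eqref{eqn:dim} the two terms are at least $12$ and $2+2r$, so both bounds are attained. Hence $Q(F_1,\alpha')$ is constant by Proposition \ref{prop:bundles} ii). On $\pi_1E_2$ the character $\alpha'_t$ does not depend on $t$, so $Q(E_2,\alpha')$ is constant too. The same holds for the copies of $S^2\times S^2$. We conclude that $P\oplus\varepsilon^{l+3}$ is trivial, and then \eqref{eqn:depth} gives $l+3\geq d$. In other words, we have shown

\begin{Prop}\label{prop:lower}
The manifolds $(F_1\#E_2)[l]$ and $(E_1\#F_2)[l]$ are not homeomorphic for $l\leq d-4$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
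Let $c$ be the constant in \eqref{eqn:dissolve}, choose $P$ with $d=k+c+4$, and set
$$
M=(F_1\#E_2)[c],\qquad N=(E_1\#F_2)[c].
$$
Statements i), ii) and iv) follow from Proposition \ref{prop:equivalences}. Statement iii) is Proposition \ref{prop:lower} for $l=k+c$.
\end{proof}

\subsection{More than two manifolds}
The same count separates any number of manifolds. Given $m\geq1$ and $k\geq 0$, use Lemma \ref{lem:bundle} to choose $P$ with $r=2$ and $d>k+5m-2$. For $0\leq j\leq m$ set
$$
M_j=(m-j)(F_1\#E_2)\ \#\ j(E_1\#F_2).
$$
The equivalences of Proposition \ref{prop:equivalences} can be applied to one pair of summands at a time. Hence the $M_j$ are simple homotopy equivalent and become diffeomorphic after $d$ stabilisations.

Suppose that $h\colon M_i[k]\to M_j[k]$ is a homeomorphism with $i<j$. It preserves orientations because the signature is $-8m$. The target has more copies of $F_2$ than the source, so by Proposition \ref{prop:matching} some copy of $F_2$ in the target is matched with a copy of $F_1$ in the source. Let $\alpha_t$ be $\beta_t$ on this copy of $F_2$ and $\beta_{t_0}$ on all other summands. Every summand of the target then attains the bound \eqref{eqn:dim}. These bounds add up to $m(14+2r)$ on both sides, so every summand of the source attains its bound for $\alpha\circ h_*$. The bundle of the distinguished copy of $F_1$ is therefore constant, and on all other summands of the source the character does not depend on $t$. It follows that
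$$
Q^+(M_j[k],\alpha)\cong P\oplus\varepsilon^{k+3m+(m-1)r}=P\oplus\varepsilon^{k+5m-2}
$$
is trivial, contrary to \eqref{eqn:depth}. We obtain

\begin{Prop}
For all $m\geq1$ and $k\geq0$ there are $m+1$ closed oriented smooth 4-manifolds which are simple homotopy equivalent and stably diffeomorphic, and no two of which are homeomorphic after $k$ stabilisations.
\end{Prop}

\section*{Appendix}
\subsection*{Stably trivial bundles}
Bundles satisfying \eqref{eqn:depth} are also given in \cite{Nicholson}. Since we need them in rank two, we recall the classical argument with Steenrod operations on Stiefel manifolds \cite{BorelSerre, Raynaud}.

\begin{Lem}\label{lem:bundle}
For every $d\geq1$ there is a bundle satisfying \eqref{eqn:depth}. If $d+1$ is an odd prime, it can be chosen of rank two.
\end{Lem}
\begin{proof}
Adding a trivial line to $P$ lowers $d$ by one, so it suffices to prove the second statement. Let $\nu=d+1$ be an odd prime. Let $T=U(\nu+1)/U(2)$ be the manifold of orthonormal $d$-frames in $\C^{\nu+1}$, and let $P$ be the orthogonal complement of the frame. Then $P\oplus\varepsilon^d$ is trivial, while $P\oplus\varepsilon^{d-1}$ is the orthogonal complement of the first vector $v\colon T\to S^{2\nu+1}$. If the latter bundle were trivial, an orthonormal frame of it would lift $v$ to a map $\tilde v\colon T\to U(\nu+1)$.

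We use the following facts about cohomology with coefficients in $\mathbb F_\nu$ \cite{BorelSerre}. The cohomology of $U(\nu+1)$ is an exterior algebra on primitive classes $x_1,x_3,\dots,x_{2\nu+1}$, and the cohomology of $T$ injects as the subalgebra generated by $x_5,\dots,x_{2\nu+1}$. The class $x_{2\nu+1}$ is the pullback of a generator $\iota\in H^{2\nu+1}(S^{2\nu+1})$, and it is a non-zero multiple of the first Steenrod power of $x_3$. In particular $v^*\iota\neq0$ and $H^3(T)=0$. But then $\tilde v^*x_3=0$, and so $v^*\iota=\tilde v^*x_{2\nu+1}=0$, a contradiction.
\end{proof}

\subsection*{The star partner of $E$}
The manifold $E'$ is the manifold $*E$ of \cite{Teichner}. We check that it can be constructed away from the tube.

\begin{Lem}\label{lem:star}
There are a closed oriented topological 4-manifold $E'$ with $\ks(E')=1$, a tube in $E'$, and a degree one map $E'\to E$ which is the identity on the tubes and a homotopy equivalence between their exteriors.
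\end{Lem}
\begin{proof}
Let $E^\circ$ be the exterior of the tube, so that $\pi_1E^\circ=\Z_2$. Its topological normal invariants relative to the boundary are given by pairs
$$
(a,y)\in H^4(E^\circ,\partial E^\circ;\Z)\oplus H^2(E^\circ,\partial E^\circ;\Z_2).
$$
Gluing the tube back into a normal map representing $(a,y)$ gives a normal map $E'\to E$ of closed manifolds. Evaluating top classes on the fundamental class, it satisfies
$$
\sigma(E')-\sigma(E)=8a,\qquad \ks(E')-\ks(E)=a+y^2 \pmod 2,
$$
see \cite{KirbyTaylor}. Since $w_2(E)\neq0$, Wu's formula provides a class in $H^2(E;\Z_2)$ with non-zero square. It vanishes on the tube and so lifts to a class $y$ as above. We take $a=0$.

The surgery obstruction lies in $L_4(\Z[\Z_2])\cong\Z\oplus\Z$, which is detected by the multisignature \cite[Section 13A]{WallBook}. It is thus determined by $\sigma(E')-\sigma(E)$ and the corresponding difference for the double covers. The first is zero and the second is twice the first, so the obstruction vanishes. Topological surgery in dimension four is available for finite fundamental groups \cite[Section 11.3]{FreedmanQuinn}. The normal map to $E^\circ$ is therefore normally bordant, relative to the boundary, to a homotopy equivalence. For this representative $\ks(E')=y^2=1$.
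\end{proof}

\begin{thebibliography}{99}

\bibitem{AndrewsCurtis} J.~J. Andrews and M.~L. Curtis, \emph{Free groups and handlebodies}, Proc. Amer. Math. Soc. 16 (1965), 192--195.

\bibitem{BorelSerre} A.~Borel and J.-P. Serre, \emph{Groupes de Lie et puissances r\'eduites de Steenrod}, Amer. J. Math. 75 (1953), 409--448.

\bibitem{Chapman} T.~A. Chapman, \emph{Topological invariance of Whitehead torsion}, Amer. J. Math. 96 (1974), 488--497.

\bibitem{CrowleySixt} D.~Crowley and J.~Sixt, \emph{Stably diffeomorphic manifolds and $l_{2q+1}(\Z[\pi])$}, Forum Math. 23 (2011), 483--538.

\bibitem{Davis} J.~F. Davis, \emph{The Borel/Novikov conjectures and stable diffeomorphisms of 4-manifolds}, in: Geometry and topology of manifolds, Fields Inst. Commun. 47, Amer. Math. Soc., 2005, 63--76.

\bibitem{FreedmanQuinn} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

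\bibitem{Gompf} R.~E. Gompf, \emph{Stable diffeomorphism of compact 4-manifolds}, Topology Appl. 18 (1984), 115--120.

\bibitem{GompfStipsicz} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

\bibitem{HK1} I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. 443 (1993), 21--47.

\bibitem{HK2} I.~Hambleton and M.~Kreck, \emph{Cancellation, elliptic surfaces and algebraic structures on certain four-manifolds}, J. Reine Angew. Math. 444 (1993), 79--100.

\bibitem{KirbyTaylor} R.~C. Kirby and L.~R. Taylor, \emph{A survey of 4-manifolds through the eyes of surgery}, in: Surveys on surgery theory, Vol.~2, Ann. of Math. Stud. 149, Princeton University Press, 2001, 387--421.

\bibitem{KLT} M.~Kreck, W.~L\"uck and P.~Teichner, \emph{Stable prime decompositions of four-manifolds}, in: Prospects in topology, Ann. of Math. Stud. 138, Princeton University Press, 1995, 251--269.

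\bibitem{KreckSchafer} M.~Kreck and J.~A. Schafer, \emph{Classification and stable classification of manifolds: some examples}, Comment. Math. Helv. 59 (1984), 12--38.

\bibitem{Nicholson} J.~Nicholson, \emph{Stably free modules and stabilisation depth of 2-complexes and 4-manifolds}, arXiv:2612.17812 (2026).

\bibitem{Raynaud} M.~Raynaud, \emph{Modules projectifs universels}, Invent. Math. 6 (1968), 1--26.

\bibitem{Teichner} P.~Teichner, \emph{On the star-construction for topological 4-manifolds}, in: Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.1, Amer. Math. Soc., 1997, 300--312.

\bibitem{Wall} C.~T.~C. Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. 39 (1964), 141--149.

\bibitem{WallBook} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
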